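# What the Scree Plot Measures in Level Plasmas and Random Spin Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the scree plot, the ranked weights $\lambda_k$ obtained by singular value decomposition (SVD) of an ensemble of spectra. Its exponent $\alpha$ was conjectured to reflect only the tail of the level spacing distribution. For plasma models of the ergodic to many-body localized crossover, we prove a stronger statement that holds scale by scale. In a window of $P$ levels, $\lambda_k$ equals $r^3/[-\ln \mathrm{Prob}(s>r)]$ at $r=P/k$ up to constant factors, uniformly in the range and shape of the repulsion. When many levels interact we also obtain the exact amplitude, including the crossover between two branches. Outside this class the conjecture is false, since a given spacing distribution is compatible with every $\alpha\in[1,2]$. Finally, for the random-field Heisenberg chain we prove that, at every disorder strength, an unbounded number of leading weights exceed their Poisson values by a factor exponential in the chain length.

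## I. Introduction

A disordered interacting system may thermalize or become many-body localized (MBL) [1]. The two regimes are commonly told apart by their level statistics, which are of Wigner–Dyson and Poisson type respectively [2]. The crossover between them involves long-range spectral correlations, and SVD gives access to these without unfolding [3].

Rao [4] applied SVD to the random-field Heisenberg chain. On the ergodic side he found numerically that the scree plot has two branches, and he related their meeting point $k_{\rm Th}$ to the Thouless energy. For the spacing distribution $\propto s^{\beta_1}\exp(-C s^{2-\beta_2})$ of Serbyn and Moore [5], he conjectured that the exponent in $\lambda_k\sim k^{-\alpha}$ corresponds only to $\beta_2$. He also saw $\alpha$ reach $2$ before the transition, and suggested Griffiths regions as the cause. Berkovits later found modes above the Poisson law in a related chain [6].

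Two heuristic results bear on the conjecture. Berkovits argued that a number variance growing with exponent $\gamma$ gives $\alpha=1+\gamma$ [7]. A continuum treatment of the power-law plasma links the same $\gamma$ to a spacing tail $\exp(-Cs^{2-\gamma})$ [8]. Together they suggest $\alpha=1+\beta_2$, and we claim no priority for this guess. Precise results exist for particular models. They include the spacing tail and compressibility of finite-range plasmas [9], the power spectrum of circular ensembles [10], large gaps of the log-gas [11], and fluctuations and correlation decay in the Riesz gas [12]. To our knowledge, no relation between the scree plot and the spacing tail has been proved, nor any lower bound of the kind below for the scree plot of a spin chain.

In this work we settle the conjecture and determine its scope. Theorem 1 proves it for a class of plasmas containing those proposed for the MBL crossover [5,13], without assuming a power law. Theorem 2 disproves it for general spectra. Theorem 3 treats the leading modes of the Heisenberg chain itself.

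The mechanism behind Theorem 1 is convexity. The energy of a repulsive plasma is a convex function of its *ordered* levels, so both small fluctuations and large gaps are controlled by one sum of couplings.

Section II defines the plasmas and states Theorem 1. Section III computes their scree plot. Section IV computes the spacing tail and gives the counterexamples. Section V applies the results to the crossover, Sec. VI treats the spin chain, and Sec. VII concludes.

## II. SVD on Level Plasmas

Each of $N$ independent samples supplies $P$ consecutive levels, which form one row of a matrix $X$ with singular values $\sigma_k$. Let $\bar x$ be the mean of the $P$ levels $x_j$ in one sample. We write $\Sigma$ for the covariance matrix of $x_j-\bar x$, and $\lambda_1\ge\lambda_2\ge\cdots$ for its eigenvalues.

Removing the row means and the mean profile changes $X$ by a matrix of rank at most two. Thus $\lambda_k$ is the large-$N$ limit of $\sigma_k^2/N$, up to a shift of the index by at most two. Section III C shows that $N\ge P$ is enough.

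Place $M\ge P$ levels on a ring, with $x_{j+M}=x_j+M$ and spacings $s_j=x_{j+1}-x_j>0$. A *bond* $I=(i,d)$, with $0\le i<M$ and range $d\ge1$, has length $D_I=x_{i+d}-x_i$. The spacings have density proportional to $e^{-U}$ on the simplex $\sum_j s_j=M$, where

$$U=\sum_I V_d(D_I),\qquad V_d''(y)=\frac{b_d(y)}{y^2}. \tag{1}$$

Since $\sum_i D_{i,d}=Md$, affine terms in $V_d$ play no role. We set $V_d(d)=V_d'(d)=0$, and the series then converges because $|D_I-d|\le M$. By cyclic symmetry, $\langle D_I\rangle=d$.

We fix $K\ge1$ and make two assumptions.

- **(a)** Each $b_d(y)$ lies in $[0,K]$ and is non-increasing in $y$, while $y^Kb_d(y)$ is non-decreasing.
- **(b)** The couplings $b_d\equiv b_d(d)$ satisfy $b_1\ge 1/K$ and $b_1\ge b_2\ge\cdots$.

Three standard models belong to this class.

- The choice $b_d(y)=\beta$ gives the circular $\beta$ ensemble, by the product formula for the sine.
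- Keeping only $d\le\xi$ gives the short-range plasma or $\beta$–$h$ model [9,13], whose range we call $\xi$.
- The choice $b_d(y)=\beta(1+y/y_0)^{-\gamma}$ with $y_0\ge1$ gives a repulsion that is logarithmic below $y_0$ and a power law above it, as in Ref. [5].

Below, $c$ and $C$ are positive constants depending only on $K$, and $\asymp$ denotes equality up to such factors. In particular they do not depend on $M$, $P$, $\xi$ or $y_0$. Define

$$B(r)=\sum_{d\le r}b_d,\qquad \mu(\omega)=4\sin^2\frac\omega2,\qquad \Lambda(\omega)=\sum_{d\ge1}\frac{b_d\,\mu(d\omega)}{d^2}.$$

**Theorem 1.** *Let $C\le k\le cP$ and $r=P/k$. Then*

$$\lambda_k\asymp\frac{r^2}{B(r)},\qquad -\ln\mathrm{Prob}(s_0>r)\asymp rB(r). \tag{2}$$

*The second estimate holds for all $C\le r\le cM$. Consequently,*

$$\lambda_k\asymp\frac{r^3}{-\ln\mathrm{Prob}(s_0>r)}. \tag{3}$$

*Moreover, uniformly over the class,*

$$\lambda_k\,\Lambda(\pi k/P)\to1\quad\text{as } k\to\infty \text{ and } B(P/k)\to\infty. \tag{4}$$

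A tail exponent $2-\beta_2$ therefore gives $\alpha=1+\beta_2$, whatever the strength of the short-distance repulsion.

We record some elementary properties of $B$ and $\Lambda$. By (b), $b_d\le 2B(r)/r$ for $d\ge r\ge1$. Hence, for $t\ge1$,

$$B(tr)\le3tB(r),\qquad \sum_{d>r}\frac{b_d}{d^2}\le\frac{4B(r)}{r^2}. \tag{5}$$

Splitting $\Lambda$ at $d=\pi/\omega$ then gives, for $0<\omega\le t\omega\le\pi$,

$$\Lambda(\omega)\asymp\omega^2B(\pi/\omega),\qquad \Lambda(t\omega)\ge ct\Lambda(\omega),\qquad 0\le\Lambda'(\omega)\le \frac{C\Lambda(\omega)}{\omega}. \tag{6}$$

For the last statement, write $\Lambda'=2\sum_d b_d\sin(d\omega)/d$. It is nonnegative by summation by parts and the Fejér–Jackson inequality $\sum_{d\le n}\sin(d\omega)/d\ge0$. The terms with $d\le\pi/\omega$ contribute at most $2\omega B(\pi/\omega)$. Summation by parts bounds the rest by $C\omega B(\pi/\omega)$.

## III. Principal Component Analysis

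### A. Consequences of convexity

Since $U$ is convex, every linear function of the spacings has a log-concave law [14]. A nonnegative log-concave variable $Y$ satisfies [15]

$$\langle Y^q\rangle\le\Gamma(q+1)\langle Y\rangle^q\quad(q\ge1),\qquad \mathrm{Prob}(Y\le t\langle Y\rangle)\le t. \tag{7}$$

The Brascamp–Lieb inequality [14] states that $\mathrm{Var}f\le\langle\nabla f\cdot(\nabla^2U)^{-1}\nabla f\rangle$. Combined with Cauchy–Schwarz over the bonds, it gives for deterministic $J_I$

$$\mathrm{Var}\sum_I J_I(D_I-d)\le\sum_I|J_I|^2\,\langle 1/V_d''(D_I)\rangle. \tag{8}$$

For rare events we use an argument of Bobkov and Ledoux [16]. Fix $0<\theta<1$ and an event $A$. Suppose a bounded function $Q$ satisfies, for all $s$ and all $s'\in A$,

$$Q(s)\le\sum_I\int\min\Big\{\tfrac{1-\theta}{\theta}|t-D_I|,\ |t-D_I'|\Big\}V_d''(t)\,dt, \tag{9}$$

where $t$ runs between $D_I=D_I(s)$ and $D_I'=D_I(s')$. The right side equals $\theta^{-1}[(1-\theta)U(s)+\theta U(s')-U((1-\theta)s+\theta s')]$. The Prékopa–Leindler inequality [14] thus gives $\langle e^{\theta Q/(1-\theta)}\rangle^{1-\theta}\,\mathrm{Prob}(A)^\theta\le1$. By Jensen's inequality,

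$$-\ln\mathrm{Prob}(A)\ge\langle Q\rangle. \tag{10}$$

**Lemma 1.** *Let $R_I=\max(D_I/d,\,d/D_I)$. There is $d_0=d_0(K)\ge4$ such that $\langle R_I^{K+2}\rangle\le1+C/\sqrt d$ for $d\ge d_0$.*

*Proof.* By (a), (b) and (7), $\langle1/V_1''\rangle\le C$. Equation (8) with nearest-neighbor bonds then gives $\mathrm{Var}\,D_I\le Cd$.

Next take $d<M$, $\epsilon\le1/64$, $A=\{D_{0,d}\le\epsilon d\}$ and $\theta=1/2$. If $s'\in A$, at least $d/2$ of the spacings in the bond obey $s_j'\le2\epsilon$. Each of these that also has $s_j\ge\sqrt\epsilon$ contributes to (9) at least

$$\int_{4\epsilon}^{\sqrt\epsilon/2}\frac t2\,\frac{dt}{Kt^2}=\frac1{4K}\ln\frac1{64\epsilon}.$$

Their number is at least $d/2-\#\{0\le j<d:s_j<\sqrt\epsilon\}$, which has mean at least $d/4$ by (7). So (10) gives $\mathrm{Prob}(A)\le(64\epsilon)^{d/16K}$. For $d\ge M$ one always has $D_I\ge d/2$.

Together with (7), this shows $\langle R_I^{2K+4}\rangle\le C$ once $d\ge16K(2K+5)$. Now apply Cauchy–Schwarz to $R_I^{K+2}-1\le(K+2)R_I^{K+2}|D_I/d-1|$. ∎

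By (a), $V_d''(D_I)$ differs from $b_d/d^2$ by a factor of at most $R_I^{K+2}$. Hence, for $d\ge d_0$ and $b_d>0$,

$$\langle V_d''\rangle\le\Big(1+\frac C{\sqrt d}\Big)\frac{b_d}{d^2},\qquad \Big\langle\frac1{V_d''}\Big\rangle\le\Big(1+\frac C{\sqrt d}\Big)\frac{d^2}{b_d}. \tag{11}$$

### B. The power spectrum

For nonzero $\omega\in(2\pi/M)\mathbb Z$ with $|\omega|\le\pi$, put

$$e_j=e^{i\omega j},\qquad f=\sum_{j=0}^{M-1}e_j(x_j-j),\qquad F(\omega)=\frac{\langle|f|^2\rangle}{M}.$$

We bound $F$ between two harmonic crystals, a standard strategy for anharmonic lattices.

**Lemma 2.** *For $M\ge C$ and $0<\omega\le\pi$,*

$$F\Lambda\le C,\qquad |F\Lambda-1|\le CB(\pi/\omega)^{-1/2}.$$

*In addition, $F\Lambda\ge c$ for $\omega\le c$.*

*Proof.* The corrections in (11) are controlled by

$$\sum_d\frac{b_d\,\mu(d\omega)}{d^{5/2}}\le C\omega^2\sqrt n+\frac\Lambda{\sqrt n}\le C\omega\sqrt\Lambda, \tag{12}$$

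where the sum is split at $n=\lceil\Lambda/\omega^2\rceil$. Note that $c\omega^2\le\Lambda\le C$.

*Upper bound.* Let $\kappa_d=1/\langle1/V_d''\rangle$ when $d=1$, or when $d\ge d_0$ and $b_d>0$. Let $\kappa_d=0$ otherwise, and set $\Lambda_-=\sum_d\kappa_d\,\mu(d\omega)$. Summation by parts gives

$$f=\sum_IJ_I(D_I-d),\qquad J_I=\kappa_d(e_{i+d}-e_i)/\Lambda_-.$$

Equation (8) then yields $F\le1/\Lambda_-$. The omitted ranges contribute at most $C\omega^2$ to $\Lambda$. So (11) and (12) give both $\Lambda_-\ge c\Lambda$ and $\Lambda_-\ge\Lambda-C\omega\sqrt\Lambda$.

*Lower bound.* We use the Cramér–Rao inequality. Moving single levels would involve $\langle s^{-2}\rangle$, which can diverge, so we move blocks.

Divide the spacings into consecutive blocks, where block $a$ has $n_a$ spacings and $d_0\le n_a<2d_0$. Use as coordinates the block lengths $\ell_a$ and the *shapes* $s_j/\ell_a$. The density becomes $e^{-\tilde U}$, with

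$$\tilde U=U-\sum_a(n_a-1)\ln\ell_a. \tag{13}$$

Let $\partial$ be the derivative that moves each block endpoint $j$ with velocity $e_j$, at fixed shapes. Real and imaginary parts are treated separately and then added. Level $j$ moves with a velocity $\psi_j$ that is a convex combination of two endpoint velocities, so $|\psi_j-e_j|\le2d_0\omega$.

The density and its first derivative vanish at $\ell_a=0$, since $n_a\ge4$. For each real component, integration by parts gives $\langle\partial f\rangle=\langle f\,\partial\tilde U\rangle$ and $\langle(\partial\tilde U)^2\rangle=\langle\partial^2\tilde U\rangle$. For $2d_0\omega<1$, Cauchy–Schwarz therefore yields

$$F\ge\frac{(1-2d_0\omega)^2}{\mathcal I},\qquad M\mathcal I=\Big\langle\sum_IV_d''\,|\psi_{i+d}-\psi_i|^2+\sum_a(n_a-1)\frac{|\partial\ell_a|^2}{\ell_a^2}\Big\rangle.$$

By Lemma 1, $\langle|\partial\ell_a|^2/\ell_a^2\rangle\le C\omega^2$. A bond with $d<d_0$ meets at most two blocks, and its term is at most $K$ times the larger of their two values of $|\partial\ell_a|^2/\ell_a^2$. These bonds and the last sum thus contribute at most $C\omega^2$ to $\mathcal I$.

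For $d\ge d_0$ we use $|\psi_{i+d}-\psi_i|\le\sqrt{\mu(d\omega)}+4d_0\omega$. Minkowski's inequality with (11) and (12) gives $\mathcal I\le\Lambda+C\omega\sqrt\Lambda$. The lemma follows, because $\omega\le C\omega/\sqrt\Lambda\asymp B(\pi/\omega)^{-1/2}$. ∎

### C. From the power spectrum to the scree plot

For a real vector $g$ on the window with $\sum_jg_j=0$, and its Fourier transform $\hat g$,

$$g^T\Sigma g=\int|\hat g(\omega)|^2F(\omega)\,\frac{d\omega}{2\pi}. \tag{14}$$

On the ring, the integral means the average over the $M$ allowed frequencies. Equation (14) and the next lemma also hold for an infinite stationary spacing sequence with spectral density $\mu F$.

**Lemma 3.** *Let $0<\Omega<\pi$ and $n=P\Omega/\pi$, and set*

$$a_+=\sup_{|\omega|>\Omega}F,\qquad a_-=\inf_{0<|\omega|\le\Omega}F,\qquad a_0=\Omega^{-2}\sup_{0<|\omega|\le\Omega}\mu F.$$

*For $0<\epsilon\le1/2$ and $n\ge n_0(\epsilon)$,*

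$$\lambda_k\ge(1-\epsilon)a_-\ \text{ if } k\le(1-\epsilon)n,\qquad \lambda_k\le a_++\pi^2\epsilon\, a_0\ \text{ if } k\ge(1+\epsilon)n.$$

*Proof.* We use Landau's trace method [17]. Let $T$ be the restriction to the window of the projector onto $|\omega|\le\Omega$. Then $0\le T\le1$ and $\mathrm{tr}\,T=n+O(1)$.

Entries of the projector at distance $j$ are at most $\min(Cn/P,1/j)$ in modulus. The trace of $T-T^2$ is the sum of their squares over pairs with exactly one index in the window, each pair counted once. Hence

$$\mathrm{tr}(T-T^2)\le\sum_{j\ge1}2\min(j,P)\min(Cn/P,1/j)^2\le C\ln n.$$

So for $0<\delta<1$, at least $n-C\delta^{-1}\ln n$ eigenvalues of $T$ are $\ge1-\delta$, and at most $n+C\delta^{-1}\ln n$ exceed $\delta$.

By (14), $g^T\Sigma g\ge a_-g^TTg$. Taking $\delta=\epsilon$, the min–max principle gives the first claim.

For the second claim, write $g_j=G_j-G_{j-1}$, with $G$ supported on $P-1$ sites. Since $|\hat g|^2=\mu|\hat G|^2$,

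$$g^T\Sigma g\le a_+|g|^2+a_0\Omega^2\,G^TTG.$$

Require $G$ to be orthogonal to the eigenvectors of $T$ with eigenvalue above $\epsilon^3$, and to the first $\lfloor\epsilon n/2\rfloor$ Dirichlet sine modes. Then

$$G^TTG\le\epsilon^3|G|^2,\qquad |g|^2\ge(\epsilon\Omega/\pi)^2|G|^2.$$

For large $n$ these are fewer than $(1+\epsilon)n-2$ constraints, so min–max applies again. ∎

For the plasma, Lemma 2 and (6) give $a_+,a_0\le C/\Lambda(\Omega)$, and $a_-\ge c/\Lambda(\Omega)$ for small $\Omega$. Taking $\epsilon=1/2$ with $n=2k$ and with $n=k/2$ proves the first estimate in (2).

Now let $B(\pi/\Omega)\to\infty$. Then $a_-\ge(1-o(1))/\Lambda(\Omega)$. For fixed $t$, Lemma 2 and (5) give $F\le(1+o(1))/\Lambda(\Omega)$ on $(\Omega,t\Omega]$. Beyond $t\Omega$, (6) gives $F\le C/[t\Lambda(\Omega)]$. Choosing $t$ large shows $a_+\le(1+o(1))/\Lambda(\Omega)$.

Finally take $n=k/(1\pm\epsilon)$. By (6), $\Lambda(\Omega)=(1+O(\epsilon))\Lambda(\pi k/P)$, so letting $\epsilon\to0$ proves (4).

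*Finite samples.* Let $N\ge P$, $k\to\infty$ and $k/P\to0$. We use the following result of Ref. [18]. Any $C_\epsilon n$ or more independent samples of a centered log-concave vector in $\mathbb R^n$ reproduce its covariance form within factors $1\pm\epsilon$, with probability tending to one as $n\to\infty$.

Let $Y$ be the centered sample matrix, and $Y_1$ its projection on the first $tk$ eigenvectors of $\Sigma$, for a large fixed integer $t$. Since $tk/N\to0$, we have $\sigma_k(Y_1)^2/(N\lambda_k)\to1$. After adding further samples, the same result gives $Y^TY\le CN\Sigma$. Therefore

$$\|Y-Y_1\|^2\le CN\lambda_{tk}\le CN\lambda_k/t,$$

by (2) and (5). Letting $t\to\infty$ shows that Theorem 1 also holds, in probability, for $\sigma_k^2/N$.

## IV. Relating $\alpha$ to the Level Spacing Distribution

### A. The spacing tail of a plasma

We first bound the probability of a large gap from above. Take $A=\{s_0>r\}$ and $\theta=1/(1+r)$ in (9). For each $d\le r/8$, there are $d$ bonds of range $d$ containing $s_0$, and all have $D_I'>r$.

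Each of them satisfies $D_I\le2d$ with probability at least $1/2$. In that case the interval $3d\le t\le4d$ contributes at least $(r/2)\,4^{-K-2}\,b_d/d$ to (9). Equations (10) and (5) give

$$-\ln\mathrm{Prob}(s_0>r)\ge4^{-K-3}\,rB(r/8)\ge crB(r).$$

For the converse we open a gap by hand. Put $y=d_0r$ and $n=\lceil4y\rceil$. Let block $0$ consist of $d_0$ spacings and block $1$ of the next $n$. They fit on the ring because $r\le cM$. Define $\tilde U$ as in (13), using only these two blocks.

By (7), the event $G=\{\ell_1>2y\}$ has probability at least $1/2$. On $G$, apply the shift

$$(\ell_0,\ell_1)\mapsto(\ell_0+y,\ \ell_1-y),$$

keeping the shapes and all other spacings fixed. The image lies in $\{\ell_0>y\}$. Write the change of $\tilde U$ as $y\,\partial\tilde U+\mathcal R$, where $\partial=\partial_{\ell_0}-\partial_{\ell_1}$ and $\mathcal R\ge0$ is the Taylor remainder.

The density vanishes at $\ell_0=0$, so integrating along the shift gives $\langle 1_G\,\partial\tilde U\rangle=-\int_G\partial e^{-\tilde U}\le0$, with $e^{-\tilde U}$ normalized. Jensen's inequality then yields

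$$\mathrm{Prob}(\ell_0>y)\ge\tfrac12\exp\big(-2\langle1_G\mathcal R\rangle\big). \tag{15}$$

On $G$, every spacing is multiplied by a factor in $[1/2,\,1+y/\ell_0]$, and every bond length changes by at most $y$. Let $\phi(t)=t-1-\ln t$. For $t\ge1/2$ it is at most $\min(|t-1|,|t-1|^2)$.

By (a), a bond contributes at most $b_d(D_I/2)\,\phi(D_I'/D_I)$ to $\mathcal R$, and $b_d(D_I/2)\le(2R_I)^Kb_d$. Lemma 1 now bounds the means of four kinds of terms.

1. *Range $d_0\le d\le n$, meeting block $0$.* There are at most $2d$ such bonds for each $d$. Each contributes at most $Cb_dy/d$, for a total of $CyB(n)$.
2. *Range $d_0\le d\le n$, meeting only block $1$.* There are at most $2n$ for each $d$, and $D_I'/D_I\in[1/2,1]$. The total is $CnB(n)$.
3. *Range $d>n$.* Only the at most $2(n+d_0)$ bonds with an endpoint inside the two blocks change. Each contributes at most $Cb_dy^2/d^2$, so the total is $CnB(n)$ by (5).
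4. *Range $d<d_0$, and the logarithms in (13).* These contribute at most $C\langle y/\ell_0\rangle+Cn\le Cn$.

Hence $\langle1_G\mathcal R\rangle\le CrB(r)$. A union bound gives $\mathrm{Prob}(\ell_0>d_0r)\le d_0\,\mathrm{Prob}(s_0>r)$. With (15), this completes the proof of Theorem 1. ∎

### B. Spectra that violate the conjecture

Shuffling the spacings is the familiar way to obtain $\alpha=2$ from any spacing distribution. In fact every exponent between the chaotic and Poisson values can occur. In this subsection, constants depend on $p$ and $\alpha$.

**Theorem 2.** *Let $p$ be a probability density on $(0,\infty)$ with mean $1$ and finite third moment, bounded away from zero near $s=1$. For every $\alpha\in[1,2]$ there is a stationary spacing sequence with marginal density exactly $p$ such that*

$$\lambda_k\asymp(P/k)^\alpha\qquad\text{for } C\le k\le cP.$$

For example, exactly exponential spacings can coexist with the chaotic value $\alpha=1$.

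*Proof.* We interleave a bounded signal, which fixes $\alpha$, with a filler that restores $p$ but does not accumulate.

*Signal.* Choose $a<1$ such that $p$ is bounded below on $[1-a,1+a]$, and put $\delta=1-\alpha/2$. Filter independent uniform variables on $[-a/2,a/2]$ with the Taylor coefficients of $(1-z)^\delta$.

The leading coefficient is $1$ and the absolute sum is at most $2$. So the resulting sequence $\eta_l$ has mean zero, $|\eta_l|\le a$, and a marginal density $q\le1/a$. Its spectral density is $a^2\mu(\omega)^\delta/12$. For a large integer $m$,

$$p_1(s)=\frac{mp(s)-q(s-1)}{m-1}$$

is a probability density with mean $1$.

*Filler.* We use the oscillating random walk [19]; a related construction appears in Ref. [20]. Let $u_+$ and $u_-$ be independent, with the law of $s-1$ under $p_1$ conditioned to be positive and negative respectively. The walk $Y_l$ adds a fresh copy of $u_+$ when $Y_l<0$, and a fresh copy of $u_-$ otherwise.

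For fixed $u_\pm$, this step preserves Lebesgue measure on $[u_-,u_+)$. The negative part of that interval depends only on $u_-$, and the positive part only on $u_+$. Hence the density proportional to $\mathrm{Prob}(u_-\le y<u_+)$ is stationary. It has finite variance because $p_1$ has a finite third moment.

The stationary increments have mean zero. This forces the probability of an upward step to equal $\int_1^\infty p_1$. Thus $1+Y_{l+1}-Y_l$ has density $p_1$.

*Interleaving.* Choose a uniform residue class modulo $m$. Fill it with the spacings $1+\eta_l$, and fill the other positions in order with $1+Y_{l+1}-Y_l$, all ingredients being independent. The sequence is stationary and has marginal $p$.

The two contributions are uncorrelated, so $\Sigma=\Sigma_\eta+\Sigma_Y$. The signal has power spectrum

$$F(\omega)=\frac{a^2\mu(m\omega)^\delta}{12m\,\mu(\omega)}.$$

This is at most $C|\omega|^{-\alpha}$ everywhere, and at least $c|\omega|^{-\alpha}$ near zero. Lemma 3 gives $\lambda_k(\Sigma_\eta)\asymp(P/k)^\alpha$.

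The filler telescopes, so $\mathrm{tr}\,\Sigma_Y\le P\langle Y_0^2\rangle$ and $\lambda_k(\Sigma_Y)\le CP/k$. Weyl's inequalities

$$\lambda_k(\Sigma_\eta)\le\lambda_k\le\lambda_{\lceil k/2\rceil}(\Sigma_\eta)+\lambda_{\lceil k/2\rceil}(\Sigma_Y)$$

finish the proof. ∎

## V. Evolution of $\alpha$ During the Ergodic–MBL Crossover

Serbyn and Moore describe the crossover as a power-law plasma followed by a short-range one [5]. Theorem 1 covers both stages.

In the first stage, $b_d\sim b\,d^{-\gamma}$ with $0\le\gamma<1$. Equation (2) proves the tail exponent $2-\gamma$ predicted in Ref. [8]. At small $\omega$,

$$\Lambda(\omega)\sim2b\,\omega^{1+\gamma}\int_0^\infty\frac{1-\cos t}{t^{2+\gamma}}\,dt.$$

Equation (4) therefore becomes

$$\lambda_k\sim\frac{\Gamma(2+\gamma)\cos(\pi\gamma/2)}{\pi b}\Big(\frac P{\pi k}\Big)^{1+\gamma},\qquad 1\ll k\ll P. \tag{16}$$

At $\gamma=0$ this is $P/(\pi^2\beta k)$, consistent with the power spectrum $1/(\pi\beta\omega)$ of Ref. [10]. The repulsion strength thus appears in the amplitude. For $\gamma>1$, $B$ is bounded and $\alpha=2$. At $\gamma=1$, $\lambda_k\asymp r^2/\ln r$.

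In the second stage, $b_d=\beta$ for $d\le\xi$ and $b_d=0$ beyond. Replacing the sum in $\Lambda$ by an integral costs $O(\omega^2)$, which is negligible when $\xi$ and $1/\omega$ are large. For $\xi\gg1$ and $1\ll k\ll P$ we obtain

$$\lambda_k\sim\frac{P}{\pi^2\beta k\,\mathcal F(\pi\xi k/P)},\qquad \mathcal F(z)=\frac2\pi\int_0^z\frac{1-\cos t}{t^2}\,dt. \tag{17}$$

Since $\mathcal F(z)\sim z/\pi$ for small $z$ and $\mathcal F(\infty)=1$, the plot has a $k^{-2}$ branch and a $k^{-1}$ branch. Their asymptotes meet at

$$k_{\rm Th}=P/\xi.$$

Here $\xi$ plays the role of the Thouless energy in units of the level spacing [13].

For any fixed $\xi$, Eq. (2) gives $\alpha=2$ throughout $1\ll k\ll P$. This holds even at $\beta=1$, where neighboring levels repel with full orthogonal strength. The model is homogeneous and has no rare regions. A saturation of $\alpha$ before the loss of level repulsion therefore does not by itself indicate a Griffiths regime.

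## VI. Leading Modes of the Random Spin Chain

We now return to the Hamiltonian of Ref. [4],

$$H=\sum_{i=1}^L\mathbf S_i\cdot\mathbf S_{i+1}+\sum_{i=1}^L\sum_{\tau=x,y,z}h_\tau\varepsilon_i^\tau S_i^\tau, \tag{18}$$

with independent $\varepsilon_i^\tau$ uniform on $[-1,1]$. We keep the central $P=\lfloor\nu2^L\rfloor$ levels, in their original energy units.

**Theorem 3.** *Fix $0<\nu\le1$ and any $h_x,h_y,h_z$ with $h_z>0$. There is an absolute constant $C$ such that, for each fixed $k$ and all sufficiently large $L$,*

$$\lambda_k\ge P\,L^{-Ck}. \tag{19}$$

*If $\nu=1$ and $L$ is large, this holds simultaneously for all $k\le L/2$.*

For comparison, the mean spacing in the window is $O(L/P)$. Poisson levels of that density have $\lambda_k=O(L^2/k^2)$, and by Theorem 1 the plasmas lie no higher. The bound (19) is larger by a factor $2^LL^{-O(k)}$.

Thus the number of modes exponentially above the Poisson law diverges with $L$. For the full spectrum it is at least of order $L/\ln L$. Enhanced low modes caused by sample-to-sample changes of the density of states have been discussed for the Sachdev–Ye–Kitaev model [21].

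*Proof.* We show that the spectra cannot all lie close to a $k$-dimensional affine subspace. Let $\mathrm{tr}$ now denote the normalized trace. Put $n=2k$ and $m_j=\mathrm{tr}\,H^{2j}$ for $1\le j\le n$. Let $E$ be the vector of window levels, with norm $\|E\|^2=P^{-1}\sum_iE_i^2$. For large $L$, $\|H\|\le L^2$.

*Step 1: the moments are not concentrated.* Condition on all fields except $a_i=h_z\varepsilon_i^z/2$ for $i\le n$. Then $m_j$ is a polynomial in $a$ of degree $2j$. Its top part is the $2j$-th moment of $\sum_i\pm a_i$ with independent signs.

The corresponding cumulant is $t_j\sum_ia_i^{2j}$, where $t_j$ is a nonzero integer (a signed tangent number). Moments and cumulants are related by a triangular map with unit diagonal. So the Jacobian $J=\det(\partial m_j/\partial a_i)$ has degree $n^2$, with top part

$$\prod_j(2jt_j)\ \prod_ia_i\ \prod_{i<l}(a_l^2-a_i^2).$$

At $a_i=ih_z/2n$ this has modulus at least $(h_z/2n)^{n^2}$. Chebyshev's bound on the leading coefficient, applied along the line through this point and the origin, gives $\sup|J|\ge2(h_z/4n)^{n^2}$ on the cube of fields.

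The Brudnyi–Ganzburg inequality [22] bounds the supremum of a polynomial of degree $D$ on a convex body in $\mathbb R^n$ by $(8n)^D$ times its supremum on any subset of at least half the volume. Hence the event

$$\mathcal G=\{|J|\ge(h_z/32n^2)^{n^2}\}$$

has probability at least $1/2$.

By Bézout's theorem, each value of $(m_j)$ has at most $(2n)^n$ preimages with $J\ne0$. Changing variables and averaging over the other fields gives, for every Borel set $A\subset\mathbb R^n$,

$$\mathrm{Prob}\big(\mathcal G,\ (m_j)\in A\big)\le L^{Cn^2}\,\mathrm{vol}(A). \tag{20}$$

*Step 2: the window determines the moments.* We claim that there is an event $\mathcal T$, of probability tending to one, with the following property. For each fixed $\zeta>0$ and large $L$, any two samples in $\mathcal T$ satisfy

$$|m_j-m_j'|\le L^{4j}\big(\|E-E'\|+L^{-\zeta}\big). \tag{21}$$

For $\nu=1$ this holds for all samples and all $j\le L$, without the last term, by the mean value theorem. So let $\nu<1$ and fix $n$. Constants in this step may depend on $n$, $\zeta$, $\nu$ and the $h_\tau$.

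Put $w^2=\langle\mathrm{tr}\,H^2\rangle\asymp L$, and let $\mathcal T=\{|\mathrm{tr}\,H^2/w^2-1|\le L^{-1/3}\}$. Since $\mathrm{tr}\,H^2$ is a sum of bounded independent terms, $\mathrm{Prob}(\mathcal T)\to1$.

For a Hamiltonian with bounded local terms, $Z(t)=\mathrm{tr}\,e^{itH}$ has no zeros in a complex disk $|t|\le t_0$ independent of $L$ [23]. Also $\mathrm{Re}\ln Z\le|t|\,\|H\|$. The Borel–Carathéodory inequality thus gives $|\ln Z|\le CL$ on the disk of half that radius.

Using $\mathrm{tr}\,H=0$ and Cauchy's estimates, on $\mathcal T$ we find

$$\big|\ln Z(u/w)+u^2/2\big|\le C\big(L^{-1/3}|u|^2+L^{-1/2}|u|^3\big)=o(1)$$

for complex $|u|\le L^{1/8}$. Therefore

$$Z(u/w)=e^{-u^2/2}\sum_{l\ge0}z_lu^l,\qquad |z_l|\le2L^{-l/8}. \tag{22}$$

In particular, the levels of $H/w$ approach the standard Gaussian density $\mathcal N$, uniformly on $\mathcal T$. So for a small $\theta=\theta(\nu)$, all levels in $(-\theta w,\theta w)$ belong to the window.

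Let $f$ be smooth and compactly supported. In its Fourier representation, use (22) for $|u|\le L^{1/8}/2$, and use $|Z|\le1$ with the rapid decay of $\hat f$ elsewhere. For any fixed $q$ this gives

$$\mathrm{tr}f(H/w)=\sum_{l\le q}z_l\,i^l\!\int f\,\mathcal N^{(l)}\,dx+O\big(L^{-(q+1)/8}\big). \tag{23}$$

For $f=x^{2j}$ and $q\ge2j$, the same formula holds without error, by differentiating (22) at $u=0$.

The derivatives $\mathcal N^{(l)}$ are linearly independent on every interval. We can therefore choose a smooth $f_j$ supported in $(-\theta,\theta)$ that has the same integrals as $x^{2j}$ against $\mathcal N^{(0)},\dots,\mathcal N^{(q)}$. Then

$$m_j=w^{2j}\big[\mathrm{tr}f_j(H/w)+O(L^{-(q+1)/8})\big].$$

The trace involves only window levels, and $f_j$ is Lipschitz. Taking $q$ large proves (21).

*Step 3: a covering argument.* Let $\hat\lambda_l$ be the eigenvalues of the covariance matrix of $E$, and put $\rho^2=P^{-1}\sum_{l>k}\hat\lambda_l$. Suppose that $\rho\le\epsilon\equiv L^{-\zeta}$.

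By Markov's inequality, with probability at least $15/16$ the vector $E$ is within $4\epsilon$ of the affine subspace through $\langle E\rangle$ spanned by the first $k$ modes. Intersecting with $\mathcal G$ and $\mathcal T$ leaves probability at least $1/4$.

The projections of $E$ onto this subspace lie in a ball of radius $2L^2$. That ball can be covered by $(5L^2/\epsilon)^k$ balls of radius $\epsilon$. Two retained samples that project into the same small ball are within $10\epsilon$ of each other. By (21), their moment vectors lie in one box of volume at most $L^{Cn^2}\epsilon^n$.

Since $n=2k$, Eq. (20) gives

$$\tfrac14\le L^{C_1k^2}\epsilon^k,$$

with $C_1$ absolute. This fails for $\zeta=(C_1+1)k$. Hence $\rho>L^{-(C_1+1)k}$.

*Step 4: a single weight.* The sequence $E_i$ is monotone, with range at most $2L^2$. Approximating it by constants on $v$ nearly equal blocks shows that $P^{-1}\sum_{l>v}\hat\lambda_l\le8L^4/v$.

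Take $v=\lceil16L^4/\rho^2\rceil$. Then $\rho^2/2\le v\hat\lambda_{k+1}/P$, so $\hat\lambda_{k+1}\ge PL^{-Ck}$. Finally, $\lambda_k\ge\hat\lambda_{k+1}$ by interlacing. ∎

The proof also applies to uncoupled spins. The mere presence of modes far above the Poisson law is therefore not evidence of diffusion or of a non-ergodic extended phase.

## VII. Conclusion and Discussion

We have shown that in a repulsive plasma the $k$-th weight of the scree plot and the spacing tail at $s=P/k$ determine each other up to constant factors. This proves the conjecture of Ref. [4] in that class, in the form $\alpha=1+\beta_2$, and extends it to crossovers where no single exponent exists. Equations (16) and (17) give the amplitudes and a two-branch law. For general spectra the conjecture fails. For the Heisenberg chain, the number of anomalously large modes is not two but grows without bound, at every disorder strength.

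Some questions remain open. When $B$ stays bounded, Theorem 1 fixes the scree plot only up to constants. Theorem 3 is a lower bound, so it does not determine the slope $\alpha_1\approx2.57$ fitted at $L=13$ in Ref. [4]. We have also not shown that the high modes of the chain are those of a plasma, which would require control of its local level statistics.
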